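# Coupling functions that synchronise every network: a topological classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected manifold of dimension other than four. We prove that $M$ carries a smooth gradient coupling function that synchronises every connected network from almost every initial condition if and only if $M$ is simply connected. At strong coupling this almost global synchronisation persists under arbitrary non-identical, time-dependent node dynamics. Robustness to small mismatches between the coupling functions on different edges is achievable if and only if $\pi_2(M)$ also vanishes.

## 1. Introduction

Pereira, Eldering, Rasmussen and Veneziani [1] pose the problem of describing the coupling functions that bring a connected network to persistent synchronisation. Their theorems are local: the nodes must start close together. We treat the global problem for compact state spaces.

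### Setting

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge1$, with distance $d$. A *potential* is a smooth symmetric function $\phi$ on $M\times M$ with $c\,d^2\le\phi\le C\,d^2$ for some $c,C>0$. Its *coupling function* is $h(x,y)=-\nabla_x\phi(x,y)$. Thus $h(x,x)=0$ and $D_yh(x,x)$ is positive definite, which is the analogue of assumptions A2–A3 of [1].

A *network* is a finite connected undirected graph with positive edge weights $W_{ij}$. We study
$$\dot x_i=f_i(t,x_i)+\alpha\sum_jW_{ij}\,h(x_i,x_j),\qquad i=1,\dots,n, \tag{1}$$
and the pure coupling dynamics
$$\dot x=-\nabla E(x),\qquad E(x)=\sum_{i<j}W_{ij}\,\phi(x_i,x_j). \tag{2}$$
For $M\subset\mathbb R^N$ and $\phi=\frac12|x-y|^2$, equation (2) is the Kuramoto–Lohe model.

A state is *synchronous* if $x_1=\dots=x_n$. We call $\phi$ **universal** if, for every network, every non-synchronous equilibrium of (2) is linearly unstable and almost every solution converges to a synchronous state.

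### Previous results

On $\mathbb R^m$, the theory of [1] has been extended to non-identical coupling functions [2] and to time-dependent linear coupling [3].

On the circle, global synchronisation depends on the graph. It holds for sufficiently dense graphs [4] and fails for random cubic graphs [5]. On the circle and on $SO(3)$ it can be obtained by tuning the potential to the network [6, 7].

Markdahl, Thunberg and Gonçalves showed that the Kuramoto–Lohe potential is universal on $S^m$ for $m\ge2$ [8] and on some Stiefel manifolds [9]. McRae and Boumal [10] obtained all simply connected real Stiefel manifolds and a range of complex ones. On spheres, heterogeneous frequencies are treated in [11].

In the other direction, Markdahl [12] proved that the Kuramoto–Lohe potential is never universal when $\pi_1(M)\neq0$. He also showed that it can fail on simply connected surfaces [13]. To my knowledge, universal potentials were known only on manifolds diffeomorphic to particular homogeneous spaces.

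### New results

**Theorem 1 (classification).** *Let $m\ne4$. Then $M$ carries a universal potential if and only if it is simply connected.*

The necessity is essentially Markdahl's argument. The sufficiency is the main result of this paper. It leads to a global counterpart of both main theorems of [1].

**Theorem 2 (global persistence).** *Let $M$ be simply connected, with $m\neq4$. The universal potential can be chosen so that the following holds on every connected graph, for all rational weights and for Lebesgue-almost all weights.*

*For each $B>0$ there are $\alpha_0,c,C>0$ with this property. Let $\alpha\ge\alpha_0$, let $f_1,\dots,f_n$ be continuous time-dependent vector fields with $\sup_t\|f_i(t,\cdot)\|_{C^1}\le B$, and put $\varepsilon=\max_{i,j}\sup|f_i-f_j|$. Then for every $t_0$ and almost every $x(t_0)\in M^n$ there is $T$ such that the solution of (1) satisfies*
$$\max_{i,j}d(x_i(t),x_j(t))\le Ce^{-c\alpha(t-T)}+C\varepsilon/\alpha\qquad(t\ge T).$$

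In particular, identical nodes synchronise exactly, even if their dynamics is chaotic.

Call $\phi$ **robust** if it has a $C^\infty$-neighbourhood $\mathcal U$ in the space of potentials with the following property. For every network and all choices $\phi_{ij}\in\mathcal U$, every non-synchronous critical point of $\sum W_{ij}\phi_{ij}(x_i,x_j)$ is linearly unstable.

**Theorem 3 (non-identical couplings).** *Let $m\ne4$. Then $M$ carries a robust potential if and only if $\pi_1(M)=\pi_2(M)=0$. In that case $M$ has an embedding in some $\mathbb R^N$ for which the Kuramoto–Lohe model itself is universal and robust.*

Thus every compact simply connected Lie group, and every exotic sphere of dimension at least seven, has such an embedding. By contrast, no potential on $S^2$ is robust.

The necessity statements also hold for $m=4$. I do not prove sufficiency there, because the handle theory used below is unavailable. Symmetry of the weights is used throughout; see [14] for counterexamples in a directed, discrete-time model.

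### Method

We construct a second-order operator $\mathcal L$, which moves all nodes by the same vector fields, such that $\mathcal LE<0$ at non-synchronous equilibria. Averaging second variations in this way goes back to Lawson–Simons and Howard–Wei [15] and underlies [8–10]. There the vector fields come from a given embedding. Here the vector fields and the potential are built together along a handle decomposition.

Li and Elworthy–Rosenberg [16] showed that moment stability of a stochastic flow forces homotopy groups to vanish. Our construction runs in the converse direction.

## 2. Contracting structures

Consider operators
$$\mathcal L=X_0+\sum_{a=1}^kX_a^2$$
built from smooth vector fields. We call $X_0$ the *drift* and $X_1,\dots,X_k$ the *noise*. The operator acts on functions, and on quadratic forms through the Lie derivatives $L_{X_a}$. It acts on functions on $M^n$ by letting each field move all $n$ points simultaneously.

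A **contracting structure** on a compact manifold $P$, possibly with corners, consists of such an operator, a Riemannian metric $g$, a smooth function $\tau$, and a compact embedded arc $F$ in the interior, subject to the following conditions.

* **(C1)** $\mathcal Lg\le0$.
* **(C2)** $\tau$ is constant on $F$, and $\mathcal L\tau<0$ on $P\setminus F$.
* **(C3)** A smooth function $H$ maps $F$ diffeomorphically onto an interval $I$. Near $F$ it satisfies $X_aH=0$ for $a\ge1$ and $X_0H=-\zeta(H)$, where $\zeta$ is nondecreasing and vanishes on $I$.
* **(C4)** The noise vanishes near $\partial P$, and the drift points strictly inwards on each boundary face.

A **strict** structure is defined in the same way, except that $F$ is a point, $\mathcal Lg<0$, and (C3) is omitted. The metric $g$ is auxiliary and is unrelated to the metric used in (2).

**Proposition 4.** *Let $m\ge5$. If $\pi_1(M)=0$, then $M$ has a contracting structure. If also $\pi_2(M)=0$, it has a strict one.*

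The proof uses the following observation repeatedly.

**Lemma 5.** *Let $\beta$ be a smooth function on a compact $P$ with $X_a\beta=0$ for $a\geq1$ and $\omega:=-X_0\beta\ge0$. Put $Z=\{\omega=0\}$. The following hold for all large $A$.*

1. *If $\mathcal Lg\le C\omega g$ near $Z$, then $\mathcal L(e^{A\beta}g)\le0$ on $P$. If $\mathcal Lg<0$ on $Z$, then $\mathcal L(e^{A\beta}g)<0$ on $P$.*
2. *If $\mathcal L\tau\le0$ near $Z$, then $\mathcal L(\tau+A\beta)\le0$ on $P$, with equality only at points of $Z$ where $\mathcal L\tau=0$.*

*Proof.* We have $\mathcal L(e^{A\beta}g)=e^{A\beta}(\mathcal Lg-A\omega g)$ and $\mathcal L(\tau+A\beta)=\mathcal L\tau-A\omega$. Outside any neighbourhood of $Z$, the function $\omega$ has a positive lower bound. ∎

## 3. Proof of Proposition 4

The delicate part concerns the essential 2-spheres of $M$. They cannot be contracted, and (C1) will be an equality along them. We first build a three-dimensional model that contains all of them.

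### 3.1 A punctured three-sphere

On $S^2=\mathbb R^2\cup\{\infty\}$, with coordinate $u$, put
$$\rho=(1+|u|^2)^{-1},\qquad g_S=\rho^2|du|^2,$$
$$T_1=\partial_{u_1},\qquad T_2=\partial_{u_2},\qquad T_3=D=u\cdot\partial_u.$$
All of these are smooth on $S^2$. Direct differentiation gives
$$D\rho=-2\rho(1-\rho),\qquad \sum T_a^2\rho=4\rho(1-2\rho),$$
$$L_Dg_S=(4\rho-2)g_S,\qquad \sum L_{T_a}^2g_S=(4-8\rho)g_S .$$
Hence $\mathcal L_S=2D+\sum T_a^2$ satisfies
$$\mathcal L_Sg_S=0,\qquad \mathcal L_S\rho=-4\rho^2. \tag{3}$$

Fix a smooth nondecreasing function $\theta$ that equals $0$ on $(-\infty,\frac18]$ and $1$ on $[\frac14,\infty)$. Define
$$\mathcal L_K=\big(2+K\theta(2\rho)\big)D+\sum_a\big((1-\theta(\rho))T_a\big)^2 .$$
We claim that, for large $K$,
$$\mathcal L_Kg_S\le0,\qquad\mathcal L_K\rho\le-4\rho^2\qquad\text{on }\{\rho\le\tfrac25\}. \tag{4}$$
For $\rho\le\frac18$ we have $\mathcal L_K=\mathcal L_S+\lambda(\rho)D$ with $\lambda,\lambda'\geq0$. Since $g_S(D,\cdot)=-\frac12d\rho$,
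$$L_{\lambda D}\,g_S=\lambda(4\rho-2)g_S-\lambda'\,d\rho^2\le0.$$
Also $D\rho\le0$, so (4) follows there from (3). For $\frac18\le\rho\le\frac25$ the term $KD$ dominates, because $L_Dg_S<0$ and $D\rho<0$. This proves (4), and we fix such a $K$.

Let $r\ge2$ be an integer. Put $J=[0.9,\,r+0.1]$, $b(z)=\sin^2\pi z$, and
$$P=\{(u,z)\in S^2\times J:\ \rho+b\le\tfrac43\}.$$
The set removed from $S^2\times J$ has $r-1$ components. Each contains exactly one critical point of $\rho+b$, a nondegenerate maximum, so each is a ball. Thus $P$ is $S^3$ with $r+1$ open balls removed.

**Lemma 6.** *$P$ has a contracting structure.*

*Proof.* Choose a smooth nondecreasing $\zeta(z)$ that vanishes exactly on $[1,r]$. Then $\zeta b'>0$ on $J\setminus[1,r]$. Choose a smooth $\chi(z)\in[0,1]$ equal to $1$ near $[1,r]$ and to $0$ near $\partial J$. Put
$$\sigma=\chi(z)\big(1-\theta(b)\theta(\rho)\big),\qquad \eta=\theta(4\rho),\qquad Y=-(\delta\eta^2b'+\zeta)\,\partial_z,$$
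where $\delta>0$ will be small. Define
$$X_a=\sigma T_a\quad(a=1,2,3),\qquad X_0=\big(2+K\theta(b)\theta(2\rho)\big)D+Y.$$
Condition (C3) holds with $F=\{\infty\}\times[1,r]$ and $H=z$.

*Condition (C4).* This is clear over $\partial J$. Where $\rho+b=\frac43$ we have $\rho,b\ge\frac13$. So $\sigma=0$ nearby, and
$$X_0(\rho+b)=-2(2+K)\rho(1-\rho)-\delta b'^2<0.$$
The inequality is strict because $\rho=1$ forces $b=\frac13$, and hence $b'\ne0$.

*Condition (C1).* We apply Lemma 5 with $\beta=b$, so that
$$\omega=\delta\eta^2b'^2+\zeta b'.$$
At a point of $Z$ we have $z\in[1,r]$, and one of three cases holds: $\rho<\frac1{16}$; or $b=0$; or $b=1$ and $\rho\le\frac13$. Near such a point, $\mathcal L=\mathcal L_S+Y$ in the first two cases and $\mathcal L=\mathcal L_K+Y$ in the third.

Let $g_1=g_S+(1+\rho)dz^2$. By (3) and (4), near $Z$,
$$\mathcal Lg_1\le-4\rho^2dz^2-2(1+\rho)\big[(\delta\eta^2b''+\zeta')\,dz^2+2\delta\eta b'\,d\eta\,dz\big].$$
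The $\zeta'$ term is nonpositive. The terms containing $\delta$ are supported in $\{\rho\ge\frac1{32}\}$. Fix $\delta$ so small that the $b''$ term is at most $\rho^2dz^2$. By Young's inequality, the cross term is at most $\rho^2dz^2+C\eta^2b'^2g_S$.

Hence $\mathcal Lg_1\le C'\omega g_1$ near $Z$. By Lemma 5, $g=e^{Ab}g_1$ satisfies (C1) for large $A$.

*Condition (C2).* Since $\sigma$ is nonnegative and nonincreasing in $\rho$,
$$\mathcal L\rho\le4\sigma^2\rho(1-2\rho)-4\rho(1-\rho)=-4\sigma^2\rho^2-4(1-\sigma^2)\rho(1-\rho).$$
The right side is negative unless $\rho=0$, or $\rho=1$ and $\sigma=0$. In the latter case $\omega>0$, by the description of $Z$ above. Set
$$\tau=\rho+\epsilon\,\theta(\rho)\,b+\int_1^z\zeta .$$
The function $\mathcal L(\theta(\rho)b)$ equals $0$ for $\rho\le\frac18$ and $-\omega$ for $\rho\ge\frac14$. In between it is bounded, while $\mathcal L\rho$ is negative and bounded away from zero. Finally, $\mathcal L\int_1^z\zeta\le-\zeta^2$.

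Therefore, for small $\epsilon>0$, we have $\mathcal L\tau<0$ off $F$. Also $\tau=0$ on $F$. ∎

### 3.2 Disc bundles

Fix a smooth cutoff $\kappa$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.

**Lemma 7.** *The unit disc bundle of any Euclidean vector bundle over $P$, with its corners rounded, has a contracting structure.*

*Proof.* Let $\pi$ be the projection and $s$ the fibre variable. Choose a metric connection, with curvature $\mathcal R$. Write $\tilde X$ for horizontal lifts and $\nu$ for the vertical component of a tangent vector.

Define $\hat{\mathcal L}$ to have noise $\kappa(|s|^2)\tilde X_a$ and drift $\tilde X_0-s\cdot\partial_s$. Put $g_1=\pi^*g+|\nu|^2$.

Near the zero section, $\hat{\mathcal L}\pi^*g=\pi^*\mathcal Lg\le0$. Moreover,
$$L_{s\cdot\partial_s}|\nu|^2=2|\nu|^2,\qquad L_{\tilde X}|\nu|^2=2\langle\nu,\mathcal R(X,d\pi)s\rangle.$$
Differentiating again gives $L_{\tilde X}^2|\nu|^2=O(|s||\nu||d\pi|+|s|^2|d\pi|^2)$. So, near the zero section,
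$$\hat{\mathcal L}g_1\le-|\nu|^2+C|s|^2\pi^*g.$$
Apply Lemma 5 to $g_1$ and $\tau\circ\pi$, with $\beta=|s|^2$ and $\omega=2|s|^2$. This gives (C1) and (C2), with $F$ in the zero section. Condition (C3) holds for $H\circ\pi$, and (C4) holds on each face.

Round the corners inside the region where the noise vanishes. The new conormal is a nonnegative combination of the two old ones, so (C4) is preserved. ∎

### 3.3 Saddles of index at least three

**Lemma 8.** *Let $3\le k\le m$, and let $X_0=u\cdot\partial_u-s\cdot\partial_s$ on $\mathbb R^k\times\mathbb R^{m-k}$. For any $\ell>0$ there are noise fields supported in the open ball of radius $\ell$, a metric $g$ and a function $\tau$ such that $\mathcal Lg<0$ and $\mathcal L\tau<0$ on the closed ball of radius $3\ell$.*

*Proof.* Put $\rho=(1+|u|^2)^{-1}$, $a=\rho^5$ and $g_1=a\,(|du|^2+|ds|^2)$. Since $k\ge3$,
$$\big(X_0+\tfrac1{12}\Delta_u\big)a=-\big(\tfrac56k\rho+10(1-\rho)^2\big)a\le-\tfrac94a.$$
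Consequently $(X_0+\frac1{12}\Delta_u)g_1\le-\frac14g_1$.

Take the noise fields $12^{-1/2}\kappa(|u|^2/R^2)\,\kappa(|s|^2)\,\partial_{u_j}$ for $j=1,\dots,k$. On $\{s=0,\ |u|\le R/2\}$ the two inequalities above apply.

On $\{s=0,\ |u|\ge R/2\}$, each derivative of $a$ or of the cutoff gains a factor $O(1/R)$. So the noise contributes $O(R^{-2})g_1$ to $\mathcal Lg_1$ and $O(R^{-2})a$ to $\mathcal La$. For large $R$ the drift contributes at most $-7g_1$ and $-7a$.

Hence $\mathcal Lg_1<0$ and $\mathcal La<0$ on all of $\{s=0\}$. Lemma 5, with $\beta=|s|^2$, gives $g$ and $\tau$ on any prescribed ball. Finally rescale, using that $X_0$ is invariant under dilations. ∎

### 3.4 Assembly

We use the following results of handle theory [17]. A simply connected closed manifold of dimension $m\ge5$ has a Morse function with one critical point of index $0$ and none of index $1$. If it is 2-connected, index $2$ can be avoided as well; when $m=5$ it is then diffeomorphic to $S^5$. The critical values can be ordered by index.

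Choose such a function $V$, normalised so that $0$ is a regular value and $Q=\{V\le0\}$ contains exactly the critical points of index at most two.

*The structure on $Q$.* For the strict statement, $Q$ is a ball. Use the Euclidean metric, the drift $-x\cdot\partial_x$, no noise, and $\tau=|x|^2$.

For the general statement, $Q$ is a ball with $r$ two-handles. By adding cancelling pairs of indices two and three, we may assume $r\ge2$. The attaching circles lie in $S^{m-1}$ with $m-1\geq4$, so they are unknotted and unlinked. Hence $Q$ is a boundary connected sum of $r$ linear $D^{m-2}$-bundles over $S^2$.

A vector bundle of rank $m-2\ge3$ over $S^2$ splits off a trivial line. Each summand is therefore a $D^{m-3}$-bundle over $S^2\times[0,1]$. It follows that $Q$ is a disc bundle over the boundary connected sum of $r$ copies of $S^2\times[0,1]$, which is $P$. Lemma 7 gives the structure on $Q$.

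*Extension to $M$.* By (C4), there is $\epsilon>0$ such that the collar $\{-2\epsilon\le V\le0\}$ misses $F$, carries no noise, and satisfies $X_0V<0$.

Around each critical point $o$ outside $Q$, take a Morse chart of radius $3\ell$ in which $V=V(o)-|u|^2+|s|^2$. Take these charts disjoint from each other and from $Q$. Install in them the drift and noise of Lemma 8. By a partition of unity, extend the drift so that $X_0V<0$ at all non-critical points of $\{V\ge-2\epsilon\}$. Extend the noise fields by zero.

Outside the charts put $\beta=\vartheta(V)$. Here $\vartheta$ is smooth, is constant on $(-\infty,-\epsilon]$, has positive derivative on $(-\epsilon,\infty)$, and is the identity on $[0,\infty)$. In each chart put
$$\beta=V(o)+\mu(|u|^2+|s|^2)\,(|s|^2-|u|^2),$$
where $\mu$ is smooth and nondecreasing, vanishes exactly on $[0,\ell^2]$, and equals $1$ on $[4\ell^2,\infty)$. In the chart,
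$$X_0\beta=-2\mu\cdot(|u|^2+|s|^2)-2\mu'\cdot(|u|^2-|s|^2)^2 .$$

Thus $X_0\beta\le0$ on $M$. Its zero set $Z$ is the union of $\{V\le-\epsilon\}$ and the closed balls of radius $\ell$. The noise is supported in $Z$, where $d\beta=0$.

Choose any metric and any function on $M$ that agree near $Z$ with those already constructed, and apply Lemma 5. Since $\beta$ is constant near $F$, this yields the required structure, strict in the 2-connected case. Proposition 4 is proved. ∎

## 4. Construction of the potential

Put
$$\Omega=\{(x,y)\in M^2:\ x\ne y,\ (x,y)\notin F\times F\},$$
and parametrise $F$ by $\gamma=(H|_F)^{-1}$.

**Proposition 9.** *Given a contracting structure on $M$, there is a potential $\phi$ such that:*

* **(P1)** *$\mathcal L\phi\le0$ everywhere, and $\mathcal L\phi<0$ on $\Omega$;*
* **(P2)** *$\partial_s\phi(\gamma(s),\gamma(s'))>0$ whenever $s>s'$.*

*Given a strict structure, there is a potential with $\mathcal L\phi\le-c\,d^2$ for some $c>0$.*

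*Proof.* Let $d_g(x,y)$ be less than the injectivity radius of $g$, and let $\xi:[0,1]\to M$ be the minimising geodesic from $x$ to $y$. If $\Phi_t$ is the flow of a vector field, then
$$d_g^2(\Phi_tx,\Phi_ty)\le\int_0^1(\Phi_t^*g)(\dot\xi,\dot\xi),$$
with equality at $t=0$. So at $t=0$ the first derivatives agree and the second derivatives are ordered. Therefore
$$\mathcal Ld_g^2(x,y)\le\int_0^1(\mathcal Lg)(\dot\xi,\dot\xi)\le0. \tag{5}$$

Let $p=\Theta(d_g^2)$. Here $\Theta$ is smooth, concave and nondecreasing, equals the identity near $0$, and is constant on $[r_0^2,\infty)$ for a small $r_0$. Then $p$ is a potential, and $\mathcal Lp\le0$ by (5) and the chain rule.

Extend $H$ smoothly to $M$ and put
$$q(x,y)=C_0+A\big(\tau(x)+\tau(y)\big)+\big(H(x)-H(y)\big)^2 .$$
By (C3), near $F\times F$ the operator $\mathcal L$ sends the last term to
$$-2\big(H(x)-H(y)\big)\big(\zeta(H(x))-\zeta(H(y))\big)\le0.$$
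By (C2) and compactness, for large $A$ we get $\mathcal Lq\le0$, with strict inequality off $F\times F$. Choose $C_0$ so that $q>0$, and define
$$\phi=\frac{pq}{p+q}.$$
This is a potential. The function $pq/(p+q)$ is concave in $(p,q)$, so
$$\mathcal L\phi\le\frac{q^2\,\mathcal Lp+p^2\,\mathcal Lq}{(p+q)^2}. \tag{6}$$
This proves (P1).

On $F\times F$ we have $\partial_sq=2(s-s')$ and
$$\partial_sd_g^2(\gamma(s),\gamma(s'))=2|\gamma'(s')|_g^2\,(s-s')+O((s-s')^2)$$
for $s$ near $s'$. Since $F$ is embedded, it follows that $\partial_sp\ge0$ for $s>s'$ when $r_0$ is small. This proves (P2).

In the strict case take $H=0$. Then (5) improves to $\mathcal Lp\le-c\,d^2$ near the diagonal, and $\mathcal Lq<0$ off the diagonal. Now (6) gives the claim. ∎

**Low dimensions.** A simply connected closed manifold of dimension at most three is $S^2$ or $S^3$, by Perelman's theorem in the latter case. Following [8], on $S^m\subset\mathbb R^{m+1}$ take $\phi=1-x\cdot y$, zero drift, and noise $X_a(x)=e_a-x_ax$. Then $X_a\phi=-(x_a+y_a)\phi$, so
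$$\mathcal L\phi=-2(m-2+\phi)\phi. \tag{7}$$
Thus (P1) and (P2) hold with $F=\emptyset$. On $S^3$ we also have $\mathcal L\phi\le-c\,d^2$.

**Lemma 10.** *Assume (P1) and (P2). For every network, every non-synchronous critical point of $E$ has a node outside $F$ and is linearly unstable.*

*Proof.* Suppose all nodes lie on $F$. By connectivity, some node with the largest value of $H$ has a neighbour with a smaller value. By (P2), the derivative of $E$ with respect to this node along $F$ is positive, which is impossible.

So some node lies outside $F$. By connectivity again, some edge $ij$ has $(x_i,x_j)\in\Omega$. At a critical point $X_0E=0$, and hence
$$\sum_{a\ge1}\operatorname{Hess}E(X_a,X_a)=\mathcal LE=\sum_{i<j} W_{ij}\,\mathcal L\phi(x_i,x_j)<0.$$
The Hessian therefore has a negative eigenvalue. ∎

## 5. Proof of Theorem 1

Lemma 10 does not yet give almost global convergence, because a smooth gradient trajectory need not converge to a single point. We remove this difficulty by one perturbation that works for all networks at once.

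**Proposition 11.** *A potential satisfying (P1) and (P2) can be perturbed, keeping both properties, so that:*

1. *for every network, each level set of $E$ contains only finitely many non-synchronous critical points;*
2. *on every connected graph, for all rational weights and almost all weights, every non-synchronous critical point is nondegenerate.*

*Proof.* **The perturbations.** Let $\mathcal P$ be the space of smooth symmetric functions $\psi$ that vanish near the diagonal and satisfy $\mathcal L\psi=0$ near $F\times F$. By compactness, each such function satisfies $|\psi|\le C\phi$ and $|\mathcal L\psi|\le C|\mathcal L\phi|$. The analogous bound holds for the derivative in (P2).

Choose a sequence $\psi_k\in\mathcal P$ whose span is $C^\infty$-dense in $\mathcal P$. Scale its terms so that, for all $\lambda\in[-1,1]^{\mathbb N}$, the series
$$\phi_\lambda=\phi+\sum_k\lambda_k\psi_k$$
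converges in $C^\infty$ to a potential satisfying (P1) and (P2). Take the $\lambda_k$ independent and uniformly distributed.

Stratify $M$ into $M\setminus F$, the interior of $F$, and the endpoints of $F$. At any finite collection of distinct unordered pairs of distinct points, elements of $\mathcal P$ can independently prescribe:

* the full 2-jet, at pairs in $\Omega$;
* the value and the first derivatives along the strata, at pairs in $F\times F$.

For the first assertion use bump functions. For the second use $\xi(x)\xi'(y)+\xi'(x)\xi(y)$, where $\xi,\xi'$ are supported near the two points. Near $F$, take $\xi,\xi'$ to be functions of $H$ that are locally constant near $\partial I$. By (C3), the drift and noise annihilate them near $F$.

**A dimension count.** Consider $N$ smooth equations in a point of a manifold $Y$ and in finitely many jets of $\phi_\lambda$. Call a solution *regular* if the derivatives of the equations with respect to the $\lambda_k$ span $\mathbb R^N$. If $N>\dim Y$, then almost surely there is no regular solution.

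To see this, fix all $\lambda_k$ with $k>k_0$. The solutions at which the first $k_0$ derivatives span form a manifold of dimension $\dim Y+k_0-N<k_0$. Its projection to $(\lambda_1,\dots,\lambda_{k_0})$ is null. Now apply Fubini's theorem and take the union over $k_0$.

We apply this to each of the countably many combinatorial types. A type specifies the graph, which nodes share a position in $M$, and the stratum of each position.

At a critical point, each occupied position $y$ satisfies the balance equation
$$\sum_{y'\ne y}W_{yy'}\,d_y\phi_\lambda(y,y')=0, \tag{8}$$
where $W_{yy'}$ is the total weight between the nodes at $y$ and those at $y'$. In a non-synchronous configuration, each $y$ has some $y'$ with $W_{yy'}>0$.

**Proof of 1.** Suppose a network with $e$ edges has infinitely many non-synchronous critical points on a level $c$. We can select $x^1,\dots,x^{e+2}$ among them so that each occupies a position not occupied by its predecessors.

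Let $Y$ parametrise the weights, the level $c$, and all the positions involved, each within its stratum. Impose the $e+2$ equations $E(x^l)=c$. For each position, also impose (8) along its stratum, in the first configuration that occupies it. This gives $\dim Y+1$ equations.

These equations are linear in the jets, and they are independent. Indeed, suppose $y$ first occurs in $x^l$, with $W_{yy'}>0$. Among the equations attached to $x^1,\dots,x^l$, the value $\phi_\lambda(y,y')$ occurs only in $E(x^l)=c$. Likewise, the derivative $d_y\phi_\lambda(y,y')$ occurs only in the balance equation for $y$. The system is therefore triangular. Every solution is regular, so almost surely there is none.

**Proof of 2.** Fix the weights, and let $Y$ parametrise the positions of one non-synchronous configuration. Imposing (8) along the strata gives $\dim Y$ independent equations.

Suppose some position lies on $F$. By Lemma 10 and connectivity, some edge joins a position $y\in F$ to a position outside $F$. At $y$ we can then impose all $m>1$ components of (8) independently. So almost surely such critical points do not occur.

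Otherwise, work in local coordinates. The determinant $\Delta$ of $\operatorname{Hess}E$ is a polynomial in the second derivatives of $\phi_\lambda$ at pairs of distinct positions. Its coefficients are smooth on $Y$ and independent of $\lambda$.

This polynomial is nonzero at every point of $Y$. If all those second-derivative matrices are set equal to the identity, the Hessian becomes
$$\sum_{x_i\neq x_j}W_{ij}\big(|v_i|^2+|v_j|^2\big)+\sum_{x_i=x_j}W_{ij}\,G_{x_i}(v_i-v_j),$$
with each form $G_x$ positive definite. By connectivity, the whole expression is positive definite.

Hence, at any zero of $\Delta$, some iterated partial derivative $\Delta'$ of this polynomial (possibly $\Delta$ itself) vanishes while one of its first partial derivatives does not. Adjoining $\Delta'=0$ to (8) gives a regular solution of $\dim Y+1$ equations. Almost surely there is none.

So for fixed weights, nondegeneracy holds almost surely. Countability covers all rational weights, and Fubini's theorem covers almost all weights. ∎

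**Sufficiency in Theorem 1.** Take the potential given by Propositions 4, 9 and 11, starting from (7) in low dimensions.

The function $E$ is comparable to the squared distance from the synchronous manifold, so its normal Hessian there is positive definite. Thus there are $e_0,c,C>0$ with
$$cE\le|\nabla E|^2\le CE\qquad\text{on }\{E\le e_0\}. \tag{9}$$

The limit set of a solution of (2) is a connected set of critical points on one level. If that level is zero, (9) gives exponential convergence to a synchronous state. Otherwise the limit set is a single point by Proposition 11, and this point is linearly unstable by Lemma 10.

For a $C^1$ diffeomorphism, the points whose orbits converge to fixed points having an eigenvalue of modulus greater than one form a null set [18]. Applying this to the time-one map proves universality.

**Necessity** (compare [12]). Suppose $\pi_1(M)\ne0$, and let $\phi$ be any potential. Choose $\epsilon>0$ such that $\phi(x,y)\le\epsilon$ forces $d(x,y)$ to be less than the injectivity radius.

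On the $n$-cycle with unit weights, each configuration with $E\le\epsilon$ defines a geodesic polygon. Its free homotopy class is locally constant. Sampling a smooth non-contractible loop gives $E=O(1/n)$.

So for large $n$, the configurations with $E\le\epsilon$ and non-contractible polygon form a compact forward-invariant set with nonempty interior. This set contains a local minimum of $E$ and no synchronous state. Thus $\phi$ is neither universal nor robust. ∎

## 6. Proof of Theorem 2

Use the potential of Proposition 11, with weights as in its second part.

**Near synchrony.** For a $C^1$ vector field $f$, in local coordinates,
$$d\phi(f(x),f(y))=(\partial_x\phi+\partial_y\phi)f(x)+\partial_y\phi\,(f(y)-f(x))=O(\|f\|_{C^1}d^2).$$
Write $f_i=f_1+(f_i-f_1)$. On $\{E\le e_0\}$, for large $\alpha$, (9) gives
$$\dot E\le-\alpha|\nabla E|^2+CE+C\varepsilon|\nabla E|\le-c'\alpha E+C'\varepsilon^2/\alpha.$$
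Since $\varepsilon\le2B$, the set $\{E\le e_0\}$ is forward invariant for large $\alpha$. Gronwall's inequality gives the asserted estimate from the time $T$ of entry. It remains to show that almost every solution enters this set.

**Near a saddle.** Rescale time, so that (1) reads $\dot x=-\nabla E+\alpha^{-1}f$ with $f=(f_1,\dots,f_n)$. The set $\{E\ge e_0\}$ contains finitely many critical points. Each is hyperbolic and has a nontrivial unstable subspace.

Surround them by small disjoint coordinate balls $B_k$, in coordinates that diagonalise the linearisation. For large $\alpha$, the difference $\xi=(\xi_u,\xi_s)$ of two solutions in $B_k$ satisfies
$$\tfrac{d}{dt}\big(|\xi_u|^2-|\xi_s|^2\big)\ge c|\xi|^2 .$$
If both solutions stay in $B_k$ from time $t_1$ on, boundedness forces $|\xi_u|\le|\xi_s|$ at time $t_1$. The points with this property therefore lie on a Lipschitz graph of positive codimension.

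The solution maps are bi-Lipschitz. Taking a union over integers $t_1$, we see that the initial conditions whose solutions eventually stay in one $B_k$ form a null set.

**All other solutions.** Let $B'_k\subset\frac12B_k$ be smaller concentric balls. For large $\alpha$, on $\{E\ge e_0\}\setminus\bigcup B_k'$ we have $|\alpha^{-1}f|\le\frac12|\nabla E|$. There,
$$\dot E\le-\tfrac12|\nabla E|^2\le-\tfrac13|\nabla E|\,|\dot x| .$$
Crossing $B_k\setminus\frac12B_k$ therefore lowers $E$ by at least some $\delta>0$ that does not depend on the $B_k'$. Choose the $B'_k$ so that $E$ oscillates by less than $\delta/2$ on each, and then choose $\alpha_0$.

A solution that stays in $\{E>e_0\}$ must return to $\bigcup B_k'$ at arbitrarily late times. Whenever it enters some $B_k'$ and later leaves $B_k$, it loses at least $\delta/2$ of energy. The energy then decreases until the next such entry.

This can happen only finitely often, so the solution eventually stays in one $B_k$. Its initial condition thus lies in the null set above. ∎

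## 7. Proof of Theorem 3

### 7.1 Sufficiency

Let $\pi_1(M)=\pi_2(M)=0$. Propositions 4 and 9, or (7) for $S^3$, give a potential with
$$\mathcal L\phi\le-c\,d^2. \tag{10}$$
If $\phi'$ is another potential, then $\phi'-\phi$ and its differential vanish on the diagonal. The same holds for $\mathcal L(\phi'-\phi)$, because the fields are tangent to the diagonal. Hence
$$|\mathcal L(\phi'-\phi)|\le C\|\phi'-\phi\|_{C^4}\,d^2.$$
So (10) is a $C^4$-open condition. The Hessian computation in Lemma 10 applies edge by edge, and $\phi$ is robust.

To obtain an embedding, let $\xi_t$ be the stochastic flow of
$$dx=X_0\,dt+\sqrt2\,\sum_a X_a\circ dB^a.$$
It is smooth in $x$, and all its spatial derivatives have moments of all orders, uniformly on bounded time intervals [19]. Its two-point semigroup $P_t$ has generator $\mathcal L$. By (10), $P_t\phi\le e^{-c't}\phi$.

Let $\iota_0$ be any Euclidean embedding, and put $\phi_0=|\iota_0(x)-\iota_0(y)|^2$. This is comparable to $\phi$, so $P_T\phi_0\le\frac12\phi_0$ for large $T$. Then $\phi_1=\int_0^TP_t\phi_0\,dt$ satisfies
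$$\mathcal L\phi_1=P_T\phi_0-\phi_0\le-\tfrac12\phi_0 .$$
Moreover $\phi_1=\|\Psi(x)-\Psi(y)\|^2$, where $\Psi(x)=\iota_0(\xi_\cdot x)$ is a smooth map into the Hilbert space $L^2(dt\otimes\mathbb P)$.

By compactness of $M$, finite-rank projections $\Psi_k$ converge to $\Psi$ in $C^4$. For large $k$ and small $\epsilon$, the map $(\Psi_k,\epsilon\iota_0)$ is therefore an embedding whose squared chordal distance satisfies (10).

By Whitney approximation we may take its image to be real analytic. Łojasiewicz's theorem then makes every trajectory of the Kuramoto–Lohe model converge to a point. Universality follows from [18], as in Section 5.

### 7.2 Necessity

By Section 5 we may assume $\pi_1(M)=0$. Suppose $\pi_2(M)\ne0$, and let $\phi$ be any potential. We will trap a network on an essential sphere.

Embed $M$ in $\mathbb R^N$ isometrically for the metric $\frac12\operatorname{Hess}_y\phi(x,y)|_{y=x}$. Then $\phi(x,y)/|x-y|^2$ extends to a continuous positive function equal to $1$ on the diagonal.

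Write $\mathcal D(w)=\int|\nabla w|^2$. We use three published facts.

* Some nonconstant smooth map $u_0:S^2\to M$ minimises $\mathcal D$ in its homotopy class [20].
* Smooth maps are dense in $H^1(S^2,M)$ [21].
* Smooth maps sufficiently $H^1$-close to $u_0$ are homotopic to it [22].

Hence $u_0$ minimises $\mathcal D$ among the $M$-valued maps in an $H^1$-neighbourhood.

Let $\mathbb T=\mathbb C/\mathbb Z[i]$, and let $\wp:\mathbb T\to S^2$ be the conformal branched double cover that identifies $z$ with $-z$. Put $u=u_0\circ\wp$. By conformal invariance, there is $\ell>0$ such that
$$\mathcal D(w)\ge\mathcal D(u)\quad\text{for all even }w\in H^1(\mathbb T,M)\text{ with }\|w-u\|_{H^1}\le\ell. \tag{11}$$
Take $\ell$ so small that this ball contains no constant map.

**The networks.** For even $n$, consider the square grid on $\mathbb T$ with vertices $\frac1n(\mathbb Z+\frac12)^2$. For an edge $e$, let $a_e$ be the value of $u$ at its midpoint, and set
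$$\phi_e(x,y)=\big(1+\epsilon|x-a_e|^2+\epsilon|y-a_e|^2\big)\phi(x,y).$$
Given a convex neighbourhood $\mathcal U$ of $\phi$, fix $\epsilon>0$ so small that all $\phi_e$ lie in $\mathcal U$, for all $n$.

The involution $z\mapsto-z$ preserves no vertex and no edge. Even configurations on the grid are thus configurations on the quotient graph, which is connected and has no loops. Merge parallel edges by adding their weights and averaging their potentials. Then $E_n=\sum_e\phi_e$, restricted to even configurations, is the energy of a network with potentials in $\mathcal U$.

Cut each square along its diagonal of slope one. Let $w_x$ be the piecewise linear interpolant of an even configuration $x$. It is even, and
$$E_n(x)=\int_{\mathbb T}\big(k_1|\partial_1w_x|^2+k_2|\partial_2w_x|^2\big). \tag{12}$$
On each triangle, $k_\mu$ is the ratio $\phi_e(x_i,x_j)/|x_i-x_j|^2$ for the leg $e=ij$ in direction $\mu$. These coefficients lie between fixed positive constants.

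**The minimisers.** Let $x^n$ minimise $E_n$ on the compact set $\{\|w_x-u\|_{H^1}\le\ell\}$, and write $w_n=w_{x^n}$. Sampling $u$ shows that this set is nonempty for large $n$, and that $E_n(x^n)\le\mathcal D(u)+o(1)$.

Pass to a subsequence with $w_n\to w$ weakly in $H^1$ and strongly in $L^2$. On each triangle the vertex values differ from $w_n$ by $O(|\nabla w_n|/n)$, which tends to zero in $L^2$. So $w$ is $M$-valued, and $k_\mu\to1+2\epsilon|w-u|^2$ boundedly in measure.

Expand (12) around $w$. The cross terms tend to zero, since $k_\mu\partial_\mu w$ converges strongly in $L^2$. We obtain
$$\mathcal D(u)+o(1)\ge c\,\|\nabla(w_n-w)\|_2^2+\mathcal D(w)+2\epsilon\int|w-u|^2|\nabla w|^2 .$$
By (11), it follows that $w_n\to w$ strongly in $H^1$, that $\mathcal D(w)=\mathcal D(u)$, and that $\nabla w=0$ almost everywhere on $\{w\ne u\}$.

On $\{w=u\}$ we have $\nabla w=\nabla u$ almost everywhere. Equality of the energies then forces $\nabla u=0$ almost everywhere on $\{w\ne u\}$. Thus $w-u$ is constant. Since $u$ is nonconstant, the set $\{w=u\}$ has positive measure, and so $w=u$.

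This argument applies to every choice of minimisers. Hence, for large $n$, all minimisers satisfy $\|w_x-u\|_{H^1}<\ell$. They are non-synchronous local minima of $E_n$, so they are not linearly unstable. The energy is strictly larger on the boundary of the constraint set, so an open set of initial conditions never synchronises.

Since $\mathcal U$ was arbitrary, $\phi$ is not robust. ∎
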